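\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{property}[equation]{}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}(2)}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ov}{\overline}
\def \<{\langle }
\def \>{\rangle }

\title[Realizing fusion systems of characteristic $2$-type]{Realizing fusion systems of characteristic $2$-type\\ by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are only finitely many exotic fusion systems of characteristic $2$-type once the fields occurring in their local structure are bounded. With no restriction on the fields, we show that a fusion system of characteristic $2$-type is realizable if it has a local subgroup of large rank. The realizing group is built directly from a locality, without being identified.
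\end{abstract}

\maketitle

\section{Introduction}

\textbf{Keywords:} Exotic fusion systems; localities; characteristic $2$-type.

\smallskip

\textbf{Subject classification:} 20D20, 20D05, 20N99

\bigskip

A saturated fusion system is \textit{realizable} if it is the fusion system of a finite group over a Sylow subgroup, and \textit{exotic} otherwise. Solomon conjectured that the Benson--Solomon systems are the only exotic simple $2$-fusion systems. Classification problems of this kind are a main motivation for the local theory of Chermak's localities \cite{Ch13,Ch22}, which includes Henke's theorem on products of partial normal subgroups \cite{He15} and the dictionary \cite{CH}.

By the Dichotomy Theorem \cite[Section~II.14]{AKO}, Solomon's conjecture has two halves. Systems of component type are the subject of Aschbacher's program \cite{As19}. The remaining systems are of \textit{characteristic $2$-type}: the normalizer of every non-trivial fully normalized subgroup is constrained. For these there is a general generation theorem of Aschbacher \cite{As10}. The available classification results, however, need strong further assumptions, for example on the local subsystems \cite{As16,He11}, on the essential subgroups \cite{vB1,On}, or on the order, sectional rank or class of the $2$-group \cite{AOV,Ten,Ol,vB2}. Henke and Salati \cite{HS} have recently begun to carry the program of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS} over to localities, with a view to this half of the problem. In this paper we take a different route. We use the locality to construct a finite group, and we never need to know which group it is.

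\smallskip

To state the results, let $\F$ be a saturated fusion system over a $2$-group $S$, and let $\F^{cr}$ be the set of its centric radical subgroups. Let $q(\F)$ be the largest power $q$ of $2$ such that, for some $P\in\F^{cr}$, the group $\Out_\F(P)$ has a component of Lie type over $\FF_q$. Put $q(\F)=2$ if there is no such component. Logarithms are to base $2$.

\begin{Th}\label{Main}
There is an absolute constant $c$ such that
$$\log|S|\leq c\,(\log q(\F))^{15}$$
for every exotic fusion system $\F$ of characteristic $2$-type over $S$. In particular, for each $q$ there are, up to isomorphism, only finitely many exotic fusion systems $\F$ of characteristic $2$-type with $q(\F)\leq q$.
\end{Th}

No bound is imposed on the rank or class of $S$, or on the number of essential subgroups. Nor do we assume that $\F$ is simple or has a large subgroup in the sense of \cite{MSS,HS}.

The next theorem treats systems of large rank over arbitrary fields. For a finite group $H$, let $\mu(H)$ be the largest $m$ such that $H$ contains a direct product of $m$ dihedral groups, each of order twice an odd prime.

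\begin{Th}\label{Rank}
There is an absolute constant $c$ with the following property. Let $\F$ be a saturated fusion system of characteristic $2$-type over a group of order $2^d$ with $d\geq 4$. If $\mu(\Out_\F(P))>(\log d)^c$ for some $P\in\F^{cr}$, then $\F$ is realizable.
\end{Th}

For comparison, in a classical group over $\FF_2$ the largest value of $\mu(\Out_\F(P))$ grows like $\sqrt d$.

These theorems do not settle Solomon's conjecture in characteristic $2$-type. They leave finitely many systems for each $q$, and they do not exclude an infinite family in which $q(\F)$ tends to infinity while the numbers $\mu(\Out_\F(P))$ are bounded by a polynomial in $\log\log q(\F)$. We have not computed the constants. Both proofs apply the classification of finite simple groups to the local subgroups.

\smallskip

Both theorems rest on a criterion for realizability. A \textit{punctured group} \cite{HLL} is a locality $(\L,\Delta,S)$ in which $\Delta$ consists of all non-trivial subgroups of $S$. We say that it has \textit{characteristic $2$} if $C_M(O_2(M))\leq O_2(M)$ for all $M=N_\L(P)$ with $P\in\Delta$. By \cite[Theorem~A]{He19}, every saturated fusion system of characteristic $2$-type over $S\neq1$ is the fusion system of such a locality. A \textit{parabolic subgroup} of $\L$ is a subgroup containing $S$.

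\begin{Th}\label{Criterion}
Let $(\L,\Delta,S)$ be a punctured group of characteristic $2$ whose fusion system $\F$ is generated by the systems $\F_S(M)$ with $M$ parabolic. Let $\P$ be a set of parabolic subgroups such that every parabolic subgroup is generated by members of $\P$. Suppose that $X\subseteq\L$ has the following properties:
\begin{itemize}
\item[(i)] $|S:C_S(x)|^4<|O_2(P)|$ for all $x\in X$ and $P\in\P$.
\item[(ii)] $x^g\in X$ whenever $x\in X$ and $g\in P\in\P$.
\item[(iii)] $X$ contains a non-trivial element of $O_2(M)$ for every parabolic subgroup $M$.
\end{itemize}
Then $\F$ is realizable.
\end{Th}

Condition (i) guarantees that the conjugates in (ii) are defined. The theorem is similar in spirit to Weil's group chunk theorem \cite{We}, and its proof is elementary.

To deduce Theorem~\ref{Rank}, we find an element of odd order which acts almost trivially in one involution centralizer, and we show that this persists in all involution centralizers containing a conjugate of it. Here we use the method of Hall, Liebeck and Seitz \cite{HLS} of controlling elements of small support through generation by conjugates. For Theorem~\ref{Main} we introduce a canonical real-valued filtration of $S$, which plays a role like that of the Thompson subgroup. Its construction is modelled on the Harder--Narasimhan filtration and on Kempf's convexity argument \cite{Ke}.

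\smallskip

Sections~\ref{Punctured} and~\ref{Groups} contain preliminary results on punctured groups and on finite groups. The three theorems are then proved in reverse order.

\section{Punctured groups}\label{Punctured}

Our notation for localities follows \cite{Ch22,He15}. The product is $\Pi\colon\D\to\L$, and $S_g$ is the group of all $s\in S$ for which $s^g$ is defined and lies in $S$. In a punctured group, a word lies in $\D$ exactly when its letters conjugate some $1\neq Y\leq S$ successively into $S$. We then say that its product is defined \textit{via} $Y$.

\smallskip

\textbf{In all that follows, $(\L,\Delta,S)$ is a punctured group of characteristic $2$ with fusion system $\F$.}

\smallskip

Whenever estimates are made, we write $|S|=2^d$, assume $d\geq4$, and put $\lambda=\log d$. The notation $a\preceq b$ means $a\leq\lambda^Cb$ for an absolute constant $C$. The constants in $O(\cdot)$ are also absolute.

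The following facts can be found in \cite[Section~2]{Ch22} and \cite{He19}. We use (a) without further reference.

\begin{property}\label{Basic}
Let $P\in\Delta$.
\begin{itemize}
\item[(a)] $N_\L(P)$ is a group. Conjugation by $g\in\L$ is injective on its domain, and if $P\leq S_g$ it induces an isomorphism $N_\L(P)\to N_\L(P^g)$. For a product defined via $P$, these isomorphisms compose to conjugation by the product.
\item[(b)] Every subgroup of $\L$ lies in $N_\L(Q)$ for some $Q\in\Delta$.
\item[(c)] If $U$ is a $2$-subgroup of $N_\L(P)$, there is $f\in\L$ with $P\leq S_f$ and $U^f\leq S$.
\item[(d)] If $P$ is fully normalized, then $N_S(P)$ is a Sylow subgroup of $N_\L(P)$, with fusion system $N_\F(P)$.
\item[(e)] $P\in\F^{cr}$ if and only if $P=O_2(N_\L(P))$. In that case $N_\L(P)/P\cong\Out_\F(P)$.
\end{itemize}
\end{property}

By (b), every parabolic subgroup has characteristic $2$. Recall that if $M$ has characteristic $2$ and $Q=O_2(M)$, then $M/Q$ acts faithfully on $Q/\Phi(Q)$.

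\begin{property}\label{Gen}
If $\F$ is exotic, then $\F$ is generated by the systems $\F_S(M)$ with $M$ parabolic, and no non-trivial subgroup of $S$ is normal in all parabolic subgroups.
\end{property}

\begin{proof}
Aschbacher \cite{As10} proved that a saturated fusion system of characteristic $2$-type either belongs to an explicit list of fusion systems of finite groups, or is generated by normalizers of non-trivial normal subgroups of $S$; see also \cite[Section~II.14]{AKO}. His assumption that the simple sections of automizers are known holds by the classification of finite simple groups. So the first claim follows from \ref{Basic}(d). If $Y\neq1$ were normal in all parabolic subgroups, we would get $\F=\F_S(N_\L(Y))$.
\end{proof}

For $R\subseteq\L$, let $C_S(R)$ be the group of all $s\in S$ with $s\in S_x$ and $s^x=s$ for every $x\in R$. If $Y=C_S(R)\cap S_g\neq1$, then $R\subseteq N_\L(Y)$. So $R$ generates a subgroup, on which conjugation by $g$ is a homomorphism. For $x\in\L$ with $C_S(x)\neq1$, the \textit{class} of $x$ is the set of elements obtained from $x$ by a sequence of steps $x'\mapsto x'^g$ with $C_S(x')\cap S_g\neq1$.

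\begin{property}\label{Sylow}
Let $x_0$ be a member of a class with $|C_S(x_0)|$ maximal. Then for each $x$ in the class there is $f\in\L$ with $C_S(x)\leq S_f$ and $x^f=x_0$.
\end{property}

\begin{proof}
By induction on the number of steps from $x_0$ to $x$, we may assume that $x^h=x_0$ for some $h$ with $Y=C_S(x)\cap S_h\neq1$. For such pairs $(x,h)$ we use downward induction on $|Y|$. Suppose $Y<C_S(x)$. Then $Y^h<C_S(x_0)$, so
$$N=N_{C_S(x)}(Y)>Y\quad\text{and}\quad N_0=N_{C_S(x_0)}(Y^h)>Y^h.$$
Both $N^h$ and $N_0$ lie in the centralizer of $x_0$ in $N_\L(Y^h)$. Choose $c$ in this centralizer such that $U=\<(N^h)^c,N_0\>$ is a $2$-group, and choose $k$ with $Y^h\leq S_k$ and $U^k\leq S$. Put $x_1=x_0^k$. As $N_0^k\leq C_S(x_1)\cap S_{k^{-1}}$, induction gives $k'$ with $C_S(x_1)\leq S_{k'}$ and $x_1^{k'}=x_0$. Now $h'=\Pi(h,c,k,k')$ is defined via $Y$, and we have $x^{h'}=x_0$ and $N\leq S_{h'}$. So induction applies to $(x,h')$.
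\end{proof}

\begin{property}\label{Exponent}
If $\F$ is exotic, then $S$ has exponent $O(d^6)$. Hence there is $\ell=O(\lambda^2)$ such that every $2$-subgroup of $\L$ has a characteristic series of length at most $\ell$ with elementary abelian factors.
\end{property}

\begin{proof}
Let $e_1$ be the least power of $2$ with $e_1\geq d$, and put $e=2e_1^2$. In this proof, powers always mean powers of $2$-elements. Let $M\leq\L$ be a subgroup of characteristic $2$ and $Q=O_2(M)$. Let $A$ be maximal among the abelian normal subgroups of $Q$ of exponent at most $4$. The order of a $2$-element of $GL_d(2)$ divides $e_1$. So every $e$-th power in $M$ lies in $C_Q(A)$. By Alperin's theorem \cite{Al}, every element of $C_Q(A)$ of order at most $4$ lies in $A$. Therefore:
\begin{itemize}
\item[$(\dagger)$] The $e$-th powers in $M$ lie in $O_2(M)$, and an involution which is an $e$-th power in $M$ commutes with all of them.
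\end{itemize}
Call an involution $y\in S$ \textit{tall} if it is an $e^3$-th power in $C_\L(y)$. This property is invariant under $\F$-conjugation. Suppose the exponent of $S$ exceeds $e^3$. Then there is a fully centralized tall involution $z$. By \ref{Basic}(d), $O_2(C_\L(z))\leq S$ and $z=g^{e^3}$ for some $g\in S$. So the set $I$ of tall involutions which are $e$-th powers in $S$ is non-empty.

Let $M$ be parabolic and let $y$ be an $M$-conjugate of an element of $I$. By $(\dagger)$, $y$ lies in $S$ and commutes with $g^e$. Hence $z$ is an $e$-th power in $C_\L(y)$. As $y$ is tall, $y=h^{e^3}$ with $h\in C_\L(y)$. Applying $(\dagger)$ first to $C_\L(y)$ and then to $C_\L(z)$, we get $h^e\in C_\L(z)$ and $h^{e^2}\in O_2(C_\L(z))\leq S$. Thus $y\in I$. So $\<I\>$ is normal in all parabolic subgroups, contrary to \ref{Gen}.

The last assertion follows because a group of order at most $2^d$ has derived length $O(\lambda)$.
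\end{proof}

\section{Finite groups acting on $2$-groups}\label{Groups}

If $x$ has odd order and acts on a $2$-group $R$, put $\sigma_x(R)=\log|R:C_R(x)|$. By coprime action, $\sigma_x$ is additive over $x$-invariant normal series. We begin with a quantitative form of Thompson's $A\times B$ Lemma.

\begin{property}\label{AxB}
Let $R$ be a $2$-group having a characteristic series of length $\ell$ with elementary abelian factors. Let $x,y$ be commuting automorphisms of $R$, where $x$ has odd order and $y^2=1$. Then $\sigma_x(R)\leq2\ell\,\sigma_x(C_R(y))$ and $\log|R|\leq2\ell\log|C_R(y)|$.
\end{property}

\begin{proof}
Let $\sigma$ denote either $\sigma_x$ or $\log|\cdot|$. Let $N\leq R$ be minimal normal in $R\<x,y\>$, so that $N\leq Z(R\<y\>)$. Let $C$ be the preimage of $C_{R/N}(y)$. The map $c\mapsto[c,y]$ is an $x$-equivariant homomorphism $C\to N$ with kernel $C_R(y)$. Hence $\sigma(C_R(y))\geq\sigma(C)-\sigma(N)=\sigma(C_{R/N}(y))$. Apply this repeatedly to the terms of the series and their quotients. For each factor $W$ we get $\sigma(C_R(y))\geq\sigma(C_W(y))\geq\sigma(W)/2$. Now sum over $W$.
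\end{proof}

\begin{property}\label{Average}
Let $D/O_2(D)=D_1\times\dots\times D_m$, where $D_i$ is dihedral of order twice an odd prime. Let $x_i\in D$ be an element of odd prime order mapping into $D_i$. On an irreducible $\FF_2D$-module of dimension at most $d$, at most $\lambda$ of the $D_i$ act non-trivially. If $D$ acts on a $2$-group $R$ with $|R|\leq2^d$, then $\sigma_{x_i}(R)\leq\lambda d/m$ for some $i$.
\end{property}

\begin{proof}
Over $\ov\FF_2$, an irreducible module is a tensor product with a factor of dimension $2$ for each $D_i$ acting non-trivially. This gives the first claim. Summing over chief factors then gives $\sum_i\sigma_{x_i}(R)\leq\lambda d$.
\end{proof}

Let $\Lie$ be the class of quasisimple groups of Lie type in characteristic $2$. The \textit{rank} of such a group means the rank of the ambient simple algebraic group. We need the following consequences of the classification.

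\begin{property}\label{Simple}
Let $K$ be quasisimple and $\ov K=K/Z(K)$.
\begin{itemize}
\item[(a)] $K$ is generated by two elements, and by $O(\log|\ov K|_2)$ conjugates of any non-central element.
\item[(b)] If $C$ is a normal subset of $\ov K$ with $|C|>1$, then $C^j=\ov K$ for some $j=O(\log|\ov K|/\log|C|)$.
\item[(c)] Let $K\in\Lie$ have rank $k$ and be defined over $\FF_{2^\nu}$. Then $\log|\ov K|=O(k^2\nu)$, $k^2\nu=O(\log|\ov K|_2)$ and $\log|\ov K|\leq2\log|\ov K|_2+O(k\nu)$. If $k>8$, then $K$ has $2^{O(k\nu)}$ long root elements and contains a direct product of at least $k/4$ copies of $SL_2(2)$ generated by long root elements.
\item[(d)] Let $K$ act non-trivially on an $\FF_2$-space of dimension $v\leq d$. If $\ov K$ is alternating, its degree is $O(v)$. If $K$ is as in (c), then $\nu=O(v)$. Otherwise $\log|\ov K|\preceq1$. In all cases $\log|\Out(\ov K)|\preceq1$.
\end{itemize}
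\end{property}

\begin{proof}
For (a) see \cite{AG} and \cite{GS}. Part (b) is \cite[Theorem~1.1]{LSh}. Part (c) follows from the order formulae and the root systems; see \cite{GLS3}. In (d), use the minimal degrees of the alternating groups, a Zsigmondy prime divisor of $2^\nu-1$, and the bounds of \cite{LS}, respectively. For outer automorphisms see \cite[Theorem~2.5.12]{GLS3}.
\end{proof}

\textbf{In \ref{Critical}--\ref{Support}, $H$ is a finite group with $O_2(H)=1$, and $V$ is a faithful semisimple $\FF_2H$-module.}

\smallskip

Any faithful module becomes such a module when it is replaced by the sum of its composition factors. This does not change $\dim[V,x]$ for $x$ of odd order.

Let $E=E(H)$. Choose a critical subgroup \cite[Theorem~5.3.11]{Go} in each Sylow subgroup of $F(H)$, and let $F$ be the product of these. Then $F\unlhd H$ has odd order and class at most $2$, and $C_{F(H)}(F)=Z(F)$. Let $\Theta$ be the set of irreducible characters of $F$ occurring in $V\otimes\ov\FF_2$, with homogeneous components $V_\chi$. For $x\in H$ put
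$$\Theta(x)=\{\chi\in\Theta\colon[F,x]\not\leq\ker\chi\}.$$

\begin{property}\label{Critical}
\begin{itemize}
\item[(a)] $C_H(FE)\leq Z(F)$.
\item[(b)] $\sum_{\chi\in\Theta(x)}\dim V_\chi\leq6\dim[V,x]$ for all $x\in H$.
\item[(c)] If $\dim V\leq d$, then a $2$-subgroup fixing $\chi\in\Theta$ induces a group of order $2^{O(\lambda^2)}$ on $F/\ker\chi$.
\end{itemize}
\end{property}

\begin{proof}
The generalized Fitting subgroup of the normal subgroup $C_H(FE)$ lies in $Z(F)$. It is therefore central in $C_H(FE)$, and (a) follows.

Let $\chi\in\Theta(x)$. The elements $a\in F$ with $[a,x]\in\ker\chi$ form a proper subgroup, which has index at least $3$. A non-trivial element of $F/\ker\chi$ is a non-trivial scalar on $V_\chi$, or is conjugate to a non-trivial scalar multiple of itself. So its fixed space has dimension at most $\frac12\dim V_\chi$. Averaging the inequality $\dim[V,[a,x]]\leq2\dim[V,x]$ over $a\in F$ gives (b).

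In (c), the $2$-group centralizes the center of $F/\ker\chi$. By coprime action, the induced group acts faithfully on the central quotient, which has order $\chi(1)^2\leq d^2$.
\end{proof}

For $\kappa\geq8$, let $E_\kappa$ be the product of the components of $H$ which lie in $\Lie$ and have rank greater than $\kappa$. Put $\ov E_\kappa=E_\kappa/Z(E_\kappa)$.

\begin{property}\label{Orbit}
Assume $\dim V\leq d$, and let $U$ be a $2$-subgroup of $H$.
\begin{itemize}
\item[(a)] If $E_\kappa=1$, then $\log|U|\preceq\kappa^2\dim V$.
\item[(b)] If $x\in H$ has odd prime order, then
$$\log|U:C_U(x)|\preceq\kappa^2\dim[V,x]+\log|\ov E_\kappa:C_{\ov E_\kappa}(x)|.$$
\item[(c)] If $\nu\geq 1$ and all components of $H$ in $\Lie$ are defined over fields of order at most $2^\nu$, then $\log|U|\preceq\mu(H)^3\nu$.
\end{itemize}
\end{property}

\begin{proof}
For a component $K$ put $v_K=\dim[V,K]$. An irreducible $\ov\FF_2E$-module is a tensor product over the components. So at most $\lambda$ components act non-trivially on an irreducible $E$-submodule of $V$. Hence, for every set $\K$ of components,
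\begin{equation}\label{Overlap}
\textstyle\sum_{K\in\K}v_K\leq\lambda\dim[V,\<\K\>].
\end{equation}
By \ref{Simple}(c),(d), we have $\log|\Aut(\ov K)|\preceq\kappa^2v_K$ if $K\not\leq E_\kappa$.

\smallskip

(a) The group $U$ permutes $\Theta$ and the set of components. Together these have at most $(\lambda+1)\dim V$ elements, and a $2$-group of permutations of $j$ points has order at most $2^j$. By \ref{Critical}(a), the kernel acts faithfully on the product of the groups $\ov K$ and $F/\ker\chi$. Now use \ref{Critical}(c) and \eqref{Overlap}.

\smallskip

(b) Put $s=\dim[V,x]$, and let $\K$ be the set of components not centralized by $x$. For an orbit $\O$ of $\<x\>$ on $\K$, put $K_\O=\<\O\>$ and
$$c_\O=\log|\ov K_\O:C_{\ov K_\O}(x)|,\qquad s_\O=\dim[[V,K_\O],x],$$
where $\ov K_\O=K_\O/Z(K_\O)$. Decompose $V$ into $x$-invariant summands according to which orbits act non-trivially. This shows $\sum_\O s_\O\leq\lambda s$. Moreover, if $K_\O$ lies in a subgroup generated by $j$ conjugates of $x$ under $K_\O$, then $\dim[V,K_\O]\leq js_\O$.

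Let $K\in\O$ and $K=\<a,b\>$. Suppose $|\O|>1$, so that $|\O|\geq3$. For $J=\<[a,x],[b,x]\>$ we have $[J,J^x]=K^x$. Thus $K_\O\leq\<x,x^a,x^b\>$, and \eqref{Overlap} gives $|\O|v_K\leq3\lambda s_\O$. Suppose next that $\O=\{K\}$. The elements $(x^g)^{-1}x^h$ with $g,h\in K$ give a normal subset of $\ov K$ of size at least $2^{c_\O}$. Expressing the images of $a$ and $b$ by means of \ref{Simple}(b), we can take $j=O(\log|\ov K|/c_\O)$. In both cases
$$|\O|\preceq s_\O\quad\text{and}\quad c_\O\preceq s_\O\log|\ov K|/v_K.$$
Hence $|\K|\preceq s$ and $\sum_\O c_\O\preceq\kappa^2s+\log|\ov E_\kappa:C_{\ov E_\kappa}(x)|$.

Let $U_1$ consist of the elements of $U$ which induce an inner automorphism on each $K\in\K$, and which fix $\chi$ and centralize $F/\ker\chi$ for each $\chi\in\Theta(x)$. By \ref{Simple}(d) and \ref{Critical}(b),(c), we have $\log|U:U_1|\preceq s$. Let $U_2$ consist of the elements of $U_1$ whose action on $\<\K\>$ commutes with that of $x$. Then $\log|U_1:U_2|\leq\sum_\O c_\O$.

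Let $u\in U_2$. Then $[x,u]$ centralizes every component. Let $F_1$ and $F_2$ be the intersections of the kernels of the characters in $\Theta(x)$ and in $\Theta\setminus\Theta(x)$, respectively. Both are normalized by $x$ and $u$, and $F_1\cap F_2=1$. As $u$ centralizes $F/F_1$ and $x$ centralizes $F/F_2$, the element $[x,u]$ centralizes $F$. So $[x,u]\in Z(F)$ and $\dim[V,[x,u]]\leq2s$. Now $V$ is a direct sum of at most $d$ irreducible $Z(F)$-modules, on each of which $Z(F)$ acts by multiplications in a field. Hence there are at most $(d+1)^{2s}2^{2s}$ possibilities for $[x,u]$. Thus $\log|U_2:C_{U_2}(x)|\preceq s$, and (b) follows.

\smallskip

(c) Put $\mu=\mu(H)$. By the Baer--Suzuki Theorem, each component contains a dihedral group of order twice an odd prime. So there are at most $\mu$ components. Those in $\Lie$ have rank $O(\mu)$ by \ref{Simple}(c), and the alternating ones have degree $O(\mu)$. So \ref{Simple}(c),(d) give $\log|U:C_U(E)|\preceq\mu^3\nu$.

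The group $C_U(E)$ acts faithfully on $F$. By Thompson's Dihedral Lemma \cite[Lemma~24.1]{GLS2}, applied to the Sylow subgroups of $F$, it has $2$-rank at most $\mu$. Its exponent is at most $2d$. So a maximal abelian normal subgroup $A$ of $C_U(E)$ satisfies $\log|A|\preceq\mu$ and $\log|\Aut(A)|\preceq\mu^2$. Therefore $\log|C_U(E)|\preceq\mu^2$.
\end{proof}

\begin{property}\label{Three}
Assume $|H|_2\leq2^d$. Let $x\in H$ have order $3$, and let $y\in C_H(x)$ with $y^2=1$. Then there is an $\<x,y\>$-invariant $2$-subgroup $U$ of $H$ with
$$\log|\ov E_\kappa:C_{\ov E_\kappa}(x)|\leq2\sigma_x(U)+O(d/\kappa).$$
\end{property}

\begin{proof}
As $Z(E_\kappa)$ has odd order, we may work in $G=\ov E_\kappa$. By \ref{Simple}(c), the sum of the numbers $k\nu$ over the simple factors of $G$ is $O(d/\kappa)$. Let $U$ be a maximal $\<x,y\>$-invariant $2$-subgroup of $G$, and put $N=N_G(U)$. Then $U=O_2(N)$. By the Borel--Tits Theorem, $N$ is a product of parabolic subgroups of the factors. Since $y$ normalizes a Sylow $2$-subgroup of $C_{N/U}(x)$, this centralizer has odd order.

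We use the description of centralizers in \cite[Theorem~4.2.2 and Proposition~4.9.1]{GLS3}. An automorphism of order dividing $3$ of a group in $\Lie$ of rank greater than $8$ centralizes an involution. Indeed, it is either a field automorphism, or inner-diagonal with at most three eigenvalues on the natural module and hence not regular. Also, $x$ centralizes an involution if it moves a component of $N/U$. So all Levi factors in $N/U$ have rank at most $8$, whence $\log|G|_2\leq\log|U|+O(d/\kappa)$.

Finally, $O^{2'}(C_G(x))$ is a central product of groups of Lie type in characteristic $2$. So it has two Sylow $2$-subgroups with trivial intersection, and $|C_G(x)|\geq|C_U(x)|^2$. As $\log|G|\leq2\log|G|_2+O(d/\kappa)$, the result follows.
\end{proof}

\begin{property}\label{Support}
If $V$ is irreducible and $|H|_2\leq2^n$, then $\dim V=O(n^2\dim[V,t])$ for every $2$-element $t\neq1$ of $H$.
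\end{property}

\begin{proof}
We may assume that $t$ is an involution, and replace $V$ by an irreducible constituent over $\ov\FF_2$. Put $s=\dim[V,t]$. Suppose $t$ does not centralize some component $K$. Then $K$ has a non-central element $g$ of the form $[a,t]$ or $[[a,t],b]$ with $a,b\in K$, and $\dim[V,g]\leq4s$. By \ref{Simple}(a), $\dim[V,K]=O(ns)$. As $K$ has at most $n$ conjugates and $V$ is irreducible, the claim follows.

So by \ref{Critical}(a) we may assume that there is $\chi\in\Theta(t)$. Suppose $\dim V>12ns$. As $H$ is transitive on $\Theta$, \ref{Critical}(b) gives $n|\Theta(t)|<|\Theta|/2$. So we can choose $h_1,\dots,h_{n+1}\in H$ successively such that, with $t_i=t^{h_i}$, neither $\chi^{h_i}$ nor $\chi^{th_i}$ lies in $\bigcup_{j<i}\Theta(t_j)$. On $F/(\ker\chi^{h_i}\cap\ker\chi^{th_i})$, the elements $t_1,\dots,t_{i-1}$ act trivially and $t_i$ acts with order $2$. Hence $|\<t_1,\dots,t_i\>|_2\geq2^i$ for all $i\leq n+1$, a contradiction.
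\end{proof}

\begin{property}\label{Fixed}
For $n\geq1$ there is $N=O(n^4)$ with the following property. Let $H$ be a finite group, $Q=O_2(H)$ and $|H/Q|_2\leq2^n$. Let $A$ be a $2$-subgroup normalized by $Q$, and put $K=O^2(\<A^H\>Q)$. If $H$ acts on a $2$-group $Y$, then
$$\log|Y:C_Y(K)|\leq N\log|Y:C_Y(A)|.$$
\end{property}

\begin{proof}
We first show that a finite group $G=O^2(G)$ is generated by $O(1+\log|G|_2)$ subgroups of odd order. Let $G_0$ be minimal normal, and choose such generators for $G/G_0$. If $|G_0|$ is odd, take their preimages. Otherwise take minimal supplements to $G_0$ in their preimages; these have odd order. If $G_0$ is an abelian $2$-group, they generate $G$ or a maximal subgroup, and one more element of odd order suffices. If $G_0$ is non-abelian, then $O(\log|G_0|_2)$ more suffice by \ref{Simple}(a).

Put $K^+=\<A^H\>Q$. Choose $O(n)$ subgroups $O_j\leq K^+$ of odd order whose images generate $O^2(K^+/Q)$. Choose at most $n$ conjugates $A_i$ of $A$ whose images generate $K^+/Q$ as a normal subgroup. This is possible because each new conjugate increases the $2$-part of the order of the normal closure. Let $J$ be generated by all the $O_j$ and $A_i$. Then $K^+=JQ$. As $Q$ normalizes every conjugate of $A$, the group $J_0$ generated by the $J$-conjugates of the $A_i$ is normal in $K^+$. Hence $K^+=J_0Q$ and $K\leq J_0\leq J$.

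Put $s=\log|Y:C_Y(A)|$, and let $t_1,\dots,t_r\in A$ generate $A$ modulo $Q$, where $r\leq n$. Summing over the factors $W$ of an $H$-chief series of $Y$, we have $\sum_W\dim[W,t_i]\leq s$ for each $i$. If $K^+$ acts non-trivially on $W$, then so does some $t_i$. By \ref{Support}, these factors have total dimension $O(n^3s)$. By coprime action, $\log|Y:C_Y(O_j)|=O(n^3s)$ for each $j$. So $\log|Y:C_Y(J)|=O(n^4s)$.
\end{proof}

\section{Proof of Theorem~\ref{Criterion}}

\textbf{In this section $\P$ and $X$ are as in Theorem~\ref{Criterion}.}

\smallskip

Let $\Gamma$ be the union of the members of $\P$, so that $S\subseteq\Gamma=\Gamma^{-1}$. Put $B=(X\cap S)\setminus\{\One\}$. Let $\R_0$ be the set of non-trivial subgroups of the groups $\<b_1,b_2,b_3,b_4\>$ with $b_i\in B$.

Suppose $R$ lies in a subgroup generated by four elements of $X$, and let $g\in P\in\P$. As $O_2(P)\leq S_g$, condition (i) gives $C_S(R)\cap S_g\neq1$. So $R^g$ is defined, and by (ii) it again lies in a subgroup generated by four elements of $X$. Thus successive conjugation defines an isomorphism $R\to R^v$, $r\mapsto r^v$, for every word $v$ in $\Gamma$, whether or not $v\in\D$. Let $\R$ be the set of all $R^v$ with $R\in\R_0$. It is closed under taking non-trivial subgroups.

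\begin{property}\label{Connected}
The poset $\R$ is connected.
\end{property}

\begin{proof}
Each member of $\R_0$ is connected in $\R_0$ to some $\<b\>$ with $b\in B$, and $\<b,b'\>\in\R_0$ for $b,b'\in B$. So $\R_0$ and all its translates $\R_0^v$ are connected. By (iii) and (ii), $\R_0^g$ meets $\R_0$ for each $g\in\Gamma$. Hence $(\R_0^g)^v$ meets $\R_0^v$, and the claim follows by induction on the length of a word.
\end{proof}

For $R\in\R$, the group $RN_S(R)$ is a $2$-subgroup of $N_\L(C_S(R))$. By \ref{Basic}(c) we can fix $f_R\in\L$ with
$$N_S(R)\leq S_{f_R}\quad\text{and}\quad\widehat R:=R^{f_R}\leq S.$$
We take $f_R=\One$ if $R\leq S$. For $g\in\Gamma$ put
$$g[R]=\Pi(f_R^{-1},g,f_{R^g}).$$
This product is defined via $(C_S(R)\cap S_g)^{f_R}$, and it conjugates $\widehat R$ onto $\widehat{R^g}$. So for any word $v=(g_1,\dots,g_k)$ in $\Gamma$, the product
$$v[R]=\Pi\big(g_1[R],\,g_2[R^{g_1}],\,\dots,\,g_k[R^{(g_1,\dots,g_{k-1})}]\big)$$
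is defined via $\widehat R$. Words in $\Gamma$ now act on the finite set
$$\Omega=\{(R,t)\in\R\times\L\colon\widehat R\leq S_{t^{-1}}\}\qquad\text{by}\qquad(R,t)v=(R^v,\,t\cdot v[R]).$$
As $g^{-1}[R^g]=g[R]^{-1}$, they act as permutations. Let $G$ be the finite group of these permutations.

\begin{property}\label{Rigid}
An element of $G$ which fixes $(R,\One)$ for some $R\in\R$ is the identity.
\end{property}

\begin{proof}
Say that a word $v$ is \textit{trivial at} $R$ if $R^v=R$ and $v[R]=\One$. We must show that $v$ is then trivial at every member of $\R$. Subgroups of $2$-groups are subnormal. So by \ref{Connected} it suffices to show, for $R_0\unlhd R$ in $\R$, that $v$ is trivial at $R$ if and only if it is trivial at $R_0$.

The product $\theta(R,R_0)=\Pi(f_R^{-1},f_{R_0})$ is defined via $C_S(R)^{f_R}$, and it conjugates $R_0^{f_R}\leq S$ onto $\widehat{R_0}$. We claim that
\begin{align}
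v[R_0]&=\theta(R,R_0)^{-1}\cdot v[R]\cdot\theta(R^v,R_0^v),\label{Restrict}\\
(r^{f_{R_0}})^{v[R_0]}&=(r^v)^{f_{R_0^v}}\qquad\text{for all }r\in R.\label{Track}
\end{align}
For a single letter $g$, both equations follow by cancellation, as all products involved are defined via $(C_S(R)\cap S_g)^{f_{R_0}}$ or its conjugates. For a longer word, multiply the equations \eqref{Restrict} of the letters; this product is defined via $\widehat{R_0}$. Similarly, $r^{f_{R_0}}\in N_\L(\widehat{R_0})$, so the equations \eqref{Track} of the letters can be composed by \ref{Basic}(a).

If $v$ is trivial at $R$, then \eqref{Track}, with $R$ in place of $R_0$, shows that $v$ fixes $R$ elementwise. If $v$ is trivial at $R_0$, then \eqref{Track} itself shows the same. In either case $R^v=R$ and $R_0^v=R_0$. So by \eqref{Restrict}, $v[R]=\One$ if and only if $v[R_0]=\One$.
\end{proof}

\begin{property}\label{Embed}
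Every parabolic subgroup embeds in $G$, and these embeddings agree on $S$. Identifying $S$ with its image, we have $\F\subseteq\F_S(G)$.
\end{property}

\begin{proof}
Let $M$ be parabolic. By (iii), there is $R\in\R_0$ with $R\leq O_2(M)$. All $M$-conjugates of $R$ lie in $S$. So for a word $v$ in $\Gamma\cap M$ we have $(R,\One)v=(R^{\Pi(v)},\Pi(v))$. By \ref{Rigid}, $v$ acts trivially on $\Omega$ if and only if $\Pi(v)=\One$. As $\Gamma\cap M$ generates $M$, we obtain the embedding. The last claim holds since the systems $\F_S(M)$ generate $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Let $g\in G$ be represented by the word $v$, and let $1\neq P\leq S$ with $P^g\leq S$ in $G$. For $u\in P$, write $u'$ for the conjugate of $u$ by $g$ in $G$. The words $(u)\circ v$ and $v\circ(u')$ act in the same way on $\Omega$. Applying them to $(R,\One)$, where $R\in\R_0$ and $R'=R^v$, we get
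\begin{equation}\label{Commute}
(R^u)^v=R'^{u'}\qquad\text{and}\qquad u\cdot v[R^u]=v[R]\cdot u'[R'].
\end{equation}
Fix an involution $y\in Z(P)$, and call $R\in\R_0$ \textit{admissible} if $y$ normalizes $R$. For such $R$, \eqref{Commute} with $u=y$ shows that $y'\in N_S(R')\leq S_{f_{R'}}$ and that $y^{v[R]}=y'^{f_{R'}}\in S$. So
$$h_R=\Pi(v[R],f_{R'}^{-1})$$
is defined via $\<y\>$ and conjugates $y$ to $y'$.

If $R_0\leq R$ are admissible, then $h_{R_0}=h_R$. Indeed, \eqref{Restrict}, whose proof did not use normality, gives $v[R_0]=\Pi(v[R],f_{R'}^{-1},f_{R_0'})$, and this product is defined via $\<y\>$. Now fix $b\in B$ and put $R=\<b,b^y\>$ and $h=h_R$. For $u\in P$, the groups $R$, $R^u$ and $\<R,R^u\>$ are admissible, so $h_{R^u}=h$. Multiply the second equation in \eqref{Commute} on the right by $f_{(R^u)^v}^{-1}$. All products involved are defined via $\<y\>$, and we obtain $uh=hu'$. Thus $P\leq S_h$, and $h$ induces the same map on $P$ as $g$. Together with \ref{Embed}, this proves $\F_S(G)=\F$.

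It remains to show that $S$ is a Sylow subgroup of $G$. Apply the above with $P=S$ and $g\in C_G(S)$. Then $h$ centralizes $S$, so $h\in Z(S)$ because $N_\L(S)$ has characteristic $2$. From $v[R]=hf_{R'}$ we get $R^{f_{R'}}=R^{v[R]}=R'^{f_{R'}}$. Hence $R'=R$ and $v[R]=h$. So $g$ and $h$ agree on $(R,\One)$, and $g=h$ by \ref{Rigid}. Thus $C_G(S)\leq S$, and $N_G(S)/S\cong\Out_\F(S)\cong N_\L(S)/S$ has odd order.
\end{proof}

\section{Proof of Theorem~\ref{Rank}}

\textbf{In this section $\F$ is exotic, and $\ell$ is as in \ref{Exponent}.}

\smallskip

Let $\P$ be the set of parabolic subgroups $P$ such that $P/O_2(P)$ has no component in $\Lie$ of rank greater than $8$.

\begin{property}\label{Parabolics}
Every parabolic subgroup is generated by members of $\P$, and $d\preceq\log|O_2(P)|$ for all $P\in\P$.
\end{property}

\begin{proof}
The estimate follows from \ref{Orbit}(a). For the first claim, it suffices to show that a parabolic subgroup $M\notin\P$ is generated by proper subgroups containing $S$. Put $\ov M=M/O_2(M)$, and let $N$ be the normal closure of a component in $\Lie$ of rank greater than $8$. By the Frattini argument, $\ov M$ is generated by $N\ov S$ and the proper subgroup $N_{\ov M}(\ov S\cap N)$. The group $\ov S$ has at least two orbits on the nodes of the Coxeter diagram of $N$. Each orbit gives a proper $\ov S$-invariant parabolic subgroup of $N$ in the Lie-theoretic sense. The products of these with $\ov S$ are proper subgroups which generate $N\ov S$.
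\end{proof}

For an involution $y\in S$, put $Q_y=O_2(C_\L(y))$ and $H_y=C_\L(y)/Q_y$. We apply Section~\ref{Groups} to the action of $H_y$ on $Q_y/\Phi(Q_y)$. By a \textit{pair} $(x,y)$ we mean an element $x\in\L$ of odd prime order together with an involution $y\in C_S(x)$. Put
$$\tau(x,y)=\max\{\log|U:C_U(x)|\colon U\text{ is a $2$-subgroup of }C_\L(y)\}.$$
Then $\tau(x^g,y^g)=\tau(x,y)$ if $y\in S_g$. By coprime action, conjugates of $x$ in the coset $xQ_y$ are conjugate under $Q_y$. So, writing $\ov x$ for the image of $x$ in $H_y$,
\begin{equation}\label{Split}
\tau(x,y)\leq\sigma_x(Q_y)+\max\{\log|U:C_U(\ov x)|\colon U\text{ is a $2$-subgroup of }H_y\}.
\end{equation}

\begin{property}\label{Propagate}
Let $(x,y)$ and $(x,z)$ be pairs with $[y,z]=1$, and let $\kappa\geq8$.
\begin{itemize}
\item[(a)] If $H_z$ has no component in $\Lie$ of rank greater than $\kappa$, then $\tau(x,z)\preceq\kappa^2\sigma_x(Q_z)\preceq\kappa^2\tau(x,y)$.
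\item[(b)] If $x$ has order $3$, then $\tau(x,z)\preceq\kappa^2\tau(x,y)+d/\kappa$.
\end{itemize}
\end{property}

\begin{proof}
If $R$ is an $\<x,y\>$-invariant $2$-subgroup of $C_\L(z)$, then $C_R(y)\leq C_\L(y)$. So $\sigma_x(R)\leq2\ell\,\tau(x,y)$ by \ref{AxB}. Taking $R=Q_z$, we get (a) from \eqref{Split} and \ref{Orbit}(b). For (b), argue in the same way, taking for $R$ also the preimage of the subgroup of $H_z$ given by \ref{Three}.
\end{proof}

\begin{property}\label{Small}
Let $\kappa\geq8$, and suppose $\mu(\Out_\F(P))\geq\kappa^{55}+\lambda$ for some $P\in\F^{cr}$. Then there is a class $Y$ of elements of odd prime order such that $\tau(x,y)\preceq d/\kappa$ for all pairs $(x,y)$ with $x\in Y$.
\end{property}

\begin{proof}
Let $Y$ be any class of elements of odd prime order, and let $x_0\in Y$ be as in \ref{Sylow}. Every pair $(x,y)$ with $x\in Y$ is conjugate to a pair with first entry $x_0$. Any two involutions of $C_S(x_0)$ commute with an involution in its center. So two applications of \ref{Propagate} lead from a bound for one such pair to a bound for all of them.

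Suppose first that some $H_y$ has a component $K\in\Lie$ of rank $k>\kappa^9$, defined over $\FF_{2^\nu}$. By \ref{Simple}(c) and \ref{Average}, there is $x\in C_\L(y)$ of order $3$ such that $\sigma_x(Q_y)\preceq d/k$ and $\ov x$ is a product of two long root elements of $K$. As $K$ has at most $d$ conjugates, \ref{Simple}(c),(d) give $\log|\ov x^{H_y}|\preceq k\nu=O(d/k)$. So $\tau(x,y)\preceq d/\kappa^9$ by \eqref{Split}. Now \ref{Propagate}(b) with parameter $\kappa^3$ gives the bound $\tau\preceq d/\kappa^3$ after one step. With parameter $\kappa$ it gives $\tau\preceq d/\kappa$ after the second step.

Suppose now that there is no such component. By \ref{Basic}(e), there is $D\leq N_\L(P)$ such that $D/P$ is a direct product of at least $\kappa^{55}+\lambda$ dihedral groups as in \ref{Average}. Let $y$ be an involution in a minimal $D$-submodule of $\Omega_1(Z(P))$. By \ref{Average}, the preimage of at least $\kappa^{55}$ of the factors lies in $C_\L(y)$, and it contains an element $x$ of odd prime order with $\sigma_x(Q_y)\preceq d/\kappa^{55}$. By the first inequality in \ref{Propagate}(a), with parameter $\kappa^9$ and $z=y$, we get $\tau(x,y)\preceq d/\kappa^{37}$. Each of the two steps now costs a factor $\kappa^{18}$.
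\end{proof}

\begin{property}\label{Index}
For $Y$ as in \ref{Small}, we have $\log|S:C_S(x)|\preceq d/\kappa$ for all $x\in Y$.
\end{property}

\begin{proof}
Let $\beta\geq1$ be the maximum of $\tau$ over the pairs with first entry in $Y$, and put $j=2\ell\beta+1$. Then $j\preceq d/\kappa$, so we may assume $j\leq d$. Choose $W\unlhd S$ of order $2^j$. Let $(x,y)$ be a pair with $x\in Y$. By \ref{AxB}, $\log|C_W(y)|>\beta$. So $x$ centralizes an involution $z\in W$. Now $|S:C_S(z)|\leq2^j$, and $C_S(z)\cap C_S(x)$ has index at most $2^\beta$ in $C_S(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rank}]
Let $\kappa=\lambda^{c_1}$ for a large absolute constant $c_1$, and choose $c$ such that $\lambda^c\geq\kappa^{55}+\lambda$. Suppose that $\F$ is exotic and satisfies the hypothesis of the theorem. Let $Y$ be as in \ref{Small}. If $c_1$ is large enough, \ref{Parabolics} and \ref{Index} give
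$$|S:C_S(x)|^{16}<|O_2(P)|\qquad\text{for all }x\in Y\text{ and }P\in\P.$$
So any four elements of $Y\cup Y^{-1}$ centralize a common non-trivial subgroup of $O_2(P)$, and in particular their product is defined. Let $X$ be the set of products of at most four elements of $Y\cup Y^{-1}$. Then $X$ satisfies (i) and (ii) of Theorem~\ref{Criterion}.

By \ref{Basic}(c), there is a pair $(x,y)$ with $x\in Y$ and $Q_y\leq S$. As $C_\L(y)$ has characteristic $2$, there is $u\in Q_y$ with $z=[x,u]\neq\One$. Thus $z\in S$ is a product of two elements of $Y\cup Y^{-1}$. Let $M$ be parabolic. Either $z\in O_2(M)$, or $[z,u']\neq\One$ for some $u'\in O_2(M)$, in which case $[z,u']\in X\cap O_2(M)$. So (iii) holds. By \ref{Gen}, \ref{Parabolics} and Theorem~\ref{Criterion}, $\F$ is realizable, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

A \textit{filtration} is a descending family $w=(w_t)_{t>0}$ of subgroups of a $2$-subgroup of $\L$, indexed by the positive reals, such that $w_t=1$ for large $t$ and
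$$w_t=\textstyle\bigcap_{s<t}w_s,\qquad[w_s,w_t]\leq w_{s+t}\qquad\text{for all }s,t>0.$$
Its \textit{support} is $\bigcup_tw_t$. Its \textit{weights} $w(1)\geq w(2)\geq\dots\geq0$ are defined by requiring that exactly $\log|w_t|$ of them are at least $t$. For a subgroup $Y$, let $w\cap Y$ be the filtration $(w_t\cap Y)$. Put
\begin{gather*}
\deg w=\sum_iw(i)=\int_0^\infty\log|w_t|\,dt,\qquad\|w\|^2=\sum_iw(i)^2,\\
\Phi_k(w)=\sum_{i\leq k}w(i),\qquad\Psi(w)=\sum_i\frac{w(i)}i=\sum_{k\geq1}\frac{\Phi_k(w)}{k(k+1)}.
\end{gather*}
We identify a filtration in a given $2$-group with the function $x\mapsto\sup(\{0\}\cup\{t\colon x\in w_t\})$ on the non-identity elements. The filtrations then form a closed set, on which the quantities above are continuous.

Let $u$ and $v$ be filtrations by normal subgroups of a $2$-group $Q$, and put $u_0=v_0=Q$. For $0<\varepsilon<1$, define $(1-\varepsilon)u+\varepsilon v$ by letting its $t$-th term be the product of the groups $u_\alpha\cap v_\beta$ with $\alpha,\beta\geq0$ and $(1-\varepsilon)\alpha+\varepsilon\beta\geq t$.

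\begin{property}\label{Basis}
There are pairs $(\alpha_i,\beta_i)$ of non-negative reals, $1\leq i\leq\log|Q|$, such that $\log|u_\alpha\cap v_\beta|$ is the number of $i$ with $\alpha_i\geq\alpha$ and $\beta_i\geq\beta$. Moreover, $(1-\varepsilon)u+\varepsilon v$ is a filtration whose weights are, up to order and zeros, the numbers $(1-\varepsilon)\alpha_i+\varepsilon\beta_i$. Hence, on such combinations, $\deg$ is affine, $\Phi_k$ and $\Psi$ are convex, and $\|\cdot\|^2$ is strictly convex.
\end{property}

\begin{proof}
Two chains in a modular lattice generate a distributive lattice \cite[Chapter~III]{Bi}. So the lattice generated by the groups $u_\alpha$ and $v_\beta$ embeds in the lattice of subsets of $\{1,\dots,\log|Q|\}$, with a subgroup of order $2^j$ corresponding to a set of size $j$. Let $\alpha_i$ be the largest $\alpha$ such that the set corresponding to $u_\alpha$ contains $i$, and define $\beta_i$ similarly. The $t$-th term of the combination corresponds to the set of $i$ with $(1-\varepsilon)\alpha_i+\varepsilon\beta_i\geq t$. The commutator condition follows from $[u_\alpha\cap v_\beta,u_{\alpha'}\cap v_{\beta'}]\leq u_{\alpha+\alpha'}\cap v_{\beta+\beta'}$.
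\end{proof}

Put $\gamma=\sqrt d/(4\lambda)$ and $\Lambda=\deg-\gamma\Psi$. The group $S$ has an abelian subgroup $A$ with $\log|A|\geq\sqrt d$. The filtration which equals $A$ for $t\leq1$ and is trivial for $t>1$ has $\Psi\leq2\lambda$, and hence $\Lambda>0$. Rescaling gives filtrations in $S$ with $\Lambda\geq1$.

\smallskip

\textbf{Fix a filtration $w$ in $S$ with $\Lambda(w)\geq1$ and $\|w\|$ minimal. Let $T$ be its support, and put $h=w(1)$, $Z=w_h$ and $z=\log|Z|$.}

\smallskip

Note that $1\neq Z\leq Z(T)$. Every $2$-subgroup of $\L$ is conjugate into $S$. So $\Lambda(v)<1$ for every filtration $v$ with $\|v\|<\|w\|$.

\begin{property}\label{Unique}
If $U$ is a $2$-subgroup of $\L$ containing $T$, then $w$ is the only filtration in $U$ with $\Lambda\geq1$ and norm $\|w\|$. In particular, $U$ normalizes every $w_t$. If $H$ is a subgroup of $\L$ containing $T$, then $T$ is weakly closed in each Sylow $2$-subgroup of $H$ containing it, and so $H=\<T^H\>N_H(T)$.
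\end{property}

\begin{proof}
Call a filtration with $\Lambda\geq1$ and norm $\|w\|$ a minimizer. Two minimizers by normal subgroups of the same $2$-group are equal. Otherwise, by \ref{Basis}, their midpoint would have $\Lambda\geq1$ and smaller norm.

Let $v$ be a minimizer in $U$, and let $U_0$ be its stabilizer in $U$. Then $U_0$ contains the support of $v$. If $U_0<U$, choose $g\in N_U(U_0)\setminus U_0$. Then $v$ and $v^g$ are distinct minimizers by normal subgroups of $U_0$, which is impossible. So all minimizers in $U$ are $U$-invariant, and hence they are equal. The remaining statements follow, the last one by the Frattini argument.
\end{proof}

Let $n\geq1$ be such that $|H/O_2(H)|_2\leq2^n$ for all subgroups $H$ of $\L$. Let $N\geq1$ be as in \ref{Fixed}, and put $\eta=\sqrt{8Nn/\gamma}$.

\begin{property}\label{Step}
Let $H$ be a subgroup of $\L$ containing $T$, and suppose $T\not\leq Q=O_2(H)$. Let $a$ be maximal with $A=w_a\not\leq Q$, and put $K=O^2(\<A^H\>Q)$. Then $\log|Z:C_Z(K)|\leq\eta z$.
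\end{property}

\begin{proof}
By \ref{Unique}, the terms of $w$ are normal in $TQ$. The filtration $u=w\cap Q$ satisfies
$$\deg u\geq\deg w-na,\qquad\|u\|<\|w\|,\qquad\Phi_k(u)\leq\Phi_k(w)\ \text{ for all }k.$$
Let $\mathcal C$ be the set of filtrations $v$ by normal subgroups of $Q$ such that $\deg v=\deg u$, $\Phi_k(v)\leq\Phi_k(u)$ for all $k$, and
\begin{equation}\label{Degree}
\deg(v\cap Y)\geq\deg(u\cap Y)\qquad\text{for all }Y\unlhd H\text{ with }Y\leq Q.
\end{equation}
The set $\mathcal C$ is compact and $H$-invariant, and it contains $u$. It is closed under convex combinations by \ref{Basis}, because the intersection of a combination with $Y$ contains, term by term, the combination of the intersections. So $\mathcal C$ has a unique element $b$ of minimal norm, and the terms of $b$ are normal in $H$.

Let $(\alpha_i,\beta_i)$ be the pairs for $u$ and $b$. Moving from $b$ towards $u$ does not decrease the norm. Hence
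$$0\leq\sum_i\beta_i(\alpha_i-\beta_i)=\int_0^\infty\big(\deg(u\cap b_t)-\deg(b\cap b_t)\big)\,dt.$$
The integrand is a left continuous step function, and it is non-positive by \eqref{Degree}. So it vanishes for all $t>0$.

Now put $t=h-a/(2N)$ and $Y=b_t$. We claim that $K$ centralizes $Y$. Put $Y_0=C_Y(K)$ and $\ov Y=Y/Y_0$. By the previous paragraph and \eqref{Degree},
$$\int_0^h\log|\ov{u_s\cap Y}|\,ds=\deg(u\cap Y)-\deg(u\cap Y_0)\geq\deg(b\cap Y)-\deg(b\cap Y_0)\geq t\log|\ov Y|.$$
As $K=O^2(K)$, we have $C_{\ov Y}(K)=1$. So $\log|C_{\ov Y}(A)|\leq(1-1/N)\log|\ov Y|$ by \ref{Fixed}. For $s>h-a$ we have $[u_s,A]\leq w_{s+a}=1$. Thus the integral is at most $(h-a/N)\log|\ov Y|$. This forces $\ov Y=1$, as claimed.

It remains to bound $j=\log|Z:Z\cap Y|$. Form $w'=(1-\varepsilon)w+\varepsilon b$ in $TQ$. As $\|b\|\leq\|u\|<\|w\|$, we have $\|w'\|<\|w\|$, and so $\Lambda(w')<\Lambda(w)$. Since $\deg w'\geq\deg w-\varepsilon na$, it follows that
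\begin{equation}\label{Gain}
\Psi(w)-\Psi(w')<\varepsilon na/\gamma.
\end{equation}
By convexity, $\Phi_k(w')\leq\Phi_k(w)$ for all $k$. Let $(\alpha_i,\beta_i)$ now be the pairs for $w$ and $b$. For small $\varepsilon$, the $z$ largest weights of $w'$ come from the indices with $\alpha_i=h$. All of these have $\beta_i\leq\Phi_1(b)\leq h$, and exactly $j$ of them have $\beta_i<t$. So for $z-j<k\leq z$ we have $\Phi_k(w)-\Phi_k(w')\geq(k-z+j)\,\varepsilon a/(2N)$. As $k(k+1)\leq2z^2$ for these $k$, we obtain
$$\Psi(w)-\Psi(w')\geq\frac{\varepsilon aj^2}{8Nz^2}.$$
Comparison with \eqref{Gain} gives $j\leq\eta z$.
\end{proof}

\begin{property}\label{Closure}
If $H$ is a subgroup of $\L$ containing $T$, then $\log|Z:C_Z(\<T^H\>)|\leq n\eta z$.
\end{property}

\begin{proof}
We prove the bound with $\log|H/O_2(H)|_2$ in place of $n$, by induction on this number. If $T\leq Q=O_2(H)$, then $T\unlhd H$ by \ref{Unique}, and $T$ centralizes $Z$. Otherwise let $A$ and $K$ be as in \ref{Step}. Let $U$ be the intersection of $\<A^H\>Q$ with a Sylow $2$-subgroup of $H$ containing $T$, and put $H_1=N_H(U)$. Then $T\leq H_1$ and $O_2(H_1)\geq AQ>Q$, so induction applies to $H_1$. By the Frattini argument $H=KH_1$, and hence $\<T^H\>\leq K\<T^{H_1}\>$. Now use \ref{Step}.
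\end{proof}

\begin{property}\label{Bound}
If $\F$ is exotic, then $d\preceq n^{14}$.
\end{property}

\begin{proof}
Suppose $n\eta<1/2$. Let $\K$ be the set of groups $\<T^H\>$, where $H$ runs over the subgroups of $\L$ containing $T$. By \ref{Unique}, $K=\<T^K\>$ for all $K\in\K$. By \ref{Closure}, any two members of $\K$ centralize a common involution $y\in Z$. So both lie in $\<T^{C_\L(y)}\>$, which belongs to $\K$. Thus $\K$ has a largest member $K^*$, and $Z^*=C_Z(K^*)\neq1$.

Let $g\in N_\L(T)$. Then $g$ normalizes $Z$ by \ref{Unique}. As $K^*\leq N_\L(Z^*)$ and $Z^*\leq S_g$, the conjugate $(K^*)^g$ is defined and lies in $\K$. So it equals $K^*$, and $g$ normalizes $Z^*$. Hence every parabolic subgroup $M=\<T^M\>N_M(T)$ normalizes $Z^*$, contrary to \ref{Gen}.

Therefore $n\eta\geq1/2$. This means $\sqrt d/(4\lambda)=\gamma\leq32Nn^3=O(n^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
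Let $\F$ be exotic. We may assume $d\geq4$. The number $|H/O_2(H)|_2$ does not decrease when $H$ is replaced by an overgroup. So by \ref{Basic}(b), its maximum over all subgroups $H$ of $\L$ is attained at some $N_\L(P)$. Choose such a $P\in\Delta$ of maximal order. By \ref{Basic}(c) we may assume that $Q=O_2(N_\L(P))\leq S$. As $N_\L(P)\leq N_\L(Q)$, we get $Q=P$. So $P\in\F^{cr}$ by \ref{Basic}(e), and we can take $n=\max\{1,\log|\Out_\F(P)|_2\}$.

By Theorem~\ref{Rank}, $\mu(\Out_\F(P))\preceq1$. So \ref{Orbit}(c) gives $n\preceq\log q(\F)$. By \ref{Bound},
$$d\leq(\log d)^C(\log q(\F))^{14}$$
for an absolute constant $C$, and hence $d=O((\log q(\F))^{15})$. The finiteness statement follows, since there are only finitely many fusion systems over groups of a given order.
\end{proof}

\end{document}
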